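\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{algorithm}[proposition]{Algorithm}

\newcommand{\I}{{\bf 1}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}

\title{Greedy transportation of diffuse\\ random measures on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\xi$ and $\eta$ be jointly stationary and ergodic random measures on $\R^d$
of the same finite intensity, with $\xi$ diffuse. Last and Thorisson proved that
an equivariant random map carries $\xi$ onto $\eta$, provided that $\eta$ has atoms
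or an auxiliary point process is available. We give a short self-contained proof.
Each point of a separated point process runs through the pairs of cubes of a grid
anchored at that point, and moves as much mass as it can from the first cube to
the second. This one construction covers every $\eta$. It uses no stable marriage,
Palm calculus or optimal transport.
\end{abstract}

\section{Introduction}

The problem of transporting one stationary random measure to another, without
reference to an origin, grew out of the study of shift-couplings \cite{Thor96}
and extra head schemes \cite{L02,HP05}. Its solutions turn the Palm
distribution of one measure into that of the other by a random shift
\cite{LaTho09}. This note is about transports that do not split the mass at any
location.

An {\em allocation} is a random map $\tau\colon\R^d\to\R^d\cup\{\infty\}$ that
commutes with translations. It {\em balances} a {\em source} $\xi$ and a
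{\em destination} $\eta$ if almost surely
\begin{align}\label{balance}
\xi(\tau=\infty)=0\qquad\text{and}\qquad \xi(\tau\in\cdot)=\eta .
\end{align}
A non-zero simple point process $\chi$ is {\em auxiliary} if $\xi$, $\eta$ and
$\chi$ are jointly stationary and ergodic. Precise definitions are in
Section~\ref{secprelim}.

Last and Thorisson \cite{LaTho21} constructed balancing allocations for diffuse
(non-atomic) sources. Our proof of their theorem combines two known
constructions, which we describe first.

\vspace{5mm}

\noindent
{\bf Greedy transport on a lattice:}
Give the sites of $\Z^d$ jointly stationary and ergodic supplies and demands of equal
mean, and list the lattice vectors as $g_1,g_2,\dots$. In round $n$, every site
$x$ sends to $x+g_n$ as much as its remaining supply and the remaining demand
there allow. No two sites compete in the same round. Every pair of sites gets
its turn, so unused supply and unmet demand cannot both remain at the end.
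Ergodicity and the mass-transport principle then show that neither remains.
This is the argument of Holroyd and Peres \cite[Theorem 17]{HP05}. They comment
in \cite[Section 5]{HP05} that a continuous-time version on $\R^d$ seems hard to
make rigorous, and use the Gale--Shapley stable marriage algorithm there instead.

\vspace{5mm}

\noindent
{\bf Quantile transport:}
On the line, a diffuse finite measure is carried to any measure of the same mass
by matching quantiles. A Borel isomorphism extends this to $\R^d$. In
\cite[Section 6]{LaTho21} the map is made equivariant by applying it in coordinates
centred at the points of $\chi$. For this, $\xi$ and $\eta$ are first cut into
cells of exactly equal mass. Producing these cells, by an extension of the stable
marriage of \cite{HP05,HoHolPe06}, is the hard part of that paper.

\vspace{5mm}

Our observation is that cells of equal mass are not needed. Between measures of
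different mass, the quantile map uses up the smaller one, and this is exactly
the step that the greedy argument requires. A point process whose points keep
a fixed distance from each other supplies countably many rounds free of
competition. Together these facts prove the following result.

\begin{theorem}[{\cite[Theorem 1.1]{LaTho21}}]\label{main}
Let $\xi$ and $\eta$ be jointly stationary and ergodic random measures on $\R^d$
with intensities $0<\lambda_\xi=\lambda_\eta<\infty$, and let $\xi$ be diffuse.
Suppose that

{\em (a)} the discrete component of $\eta$ is non-zero, or

{\em (b)} there is an auxiliary point process $\chi$.

\noindent
Then some allocation balances $\xi$ and $\eta$. It can be chosen as a function of
$(\xi,\eta)$ in case {\em (a)} and of $(\xi,\eta,\chi)$ in case {\em (b)}.
\end{theorem}

In \cite{LaTho21}, condition (b) also asks that $\eta$ be diffuse and that $\chi$ have finite
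intensity. We use neither assumption. The example in \cite[Section 8]{LaTho21}
shows that the theorem is false without (a) or (b).

The original proof runs a stable marriage algorithm with an inner recursion over
dimensions, analyses it with Palm measures, and then treats four types of
destination. In the proof below no assignment is ever revoked, and the type of
$\eta$ plays no role once a point process has been chosen. Beyond basic measure
theory, the only outside fact used is that $\R^d$ and $\R$ are Borel isomorphic.

Section~\ref{secprelim} sets up the framework and Section~\ref{secfinite} treats
the quantile map. Section~\ref{secgreedy} contains the construction and the proof of
Theorem~\ref{main}. Extensions and further references are in Section~\ref{secrem}.

\section{Preliminaries}\label{secprelim}

Let $\bM$ be the space of locally finite Borel measures on $\R^d$, with the
$\sigma$-field generated by the maps $\mu\mapsto\mu(C)$, $C$ Borel. We write
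$|\mu|:=\mu(\R^d)$, $\theta_y\mu:=\mu(\cdot+y)$, and $\mu|_C$ for the restriction of
$\mu$ to $C$. For a measurable $f\colon\R^d\to\R^d\cup\{\infty\}$, the image
$\mu(f\in\cdot)$ is regarded as a measure on $\R^d$, so the mass sent to
$\infty$ is dropped. We put $\infty+y:=\infty$. If $\nu\le\mu$ in $\bM$, then
$\mu-\nu$ is the measure defined by subtraction on bounded sets.

The probability space $(\Omega,\mathcal F,\BP)$ carries a measurable action
$(\theta_y)_{y\in\R^d}$ of $\R^d$ that preserves $\BP$ and is {\em ergodic}: invariant
events have probability $0$ or $1$. A random measure $\xi\colon\Omega\to\bM$ is
{\em stationary}, and a measurable map
$\tau\colon\Omega\times\R^d\to\R^d\cup\{\infty\}$ is an {\em allocation}, if
respectively
\begin{align}\label{equiv}
\xi(\theta_y\omega)=\theta_y\xi(\omega),\qquad
\tau(\theta_y\omega,x-y)=\tau(\omega,x)-y,\qquad x,y\in\R^d,
\end{align}
for almost every $\omega$. For stationary $\xi$, the mean measure $\BE\xi(\cdot)$ is
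Lebesgue measure times the {\em intensity} $\lambda_\xi$. We identify a simple
point process with its locally finite set of points.

Everything we construct is an equivariant function of $(\xi,\eta,\chi)$. We may
therefore work on the canonical space $\bM^3$ under the law of this triple, and
discard invariant null sets, on which we put $\tau\equiv\infty$. Then \eqref{equiv} and
properties such as the diffuseness of $\xi$ hold for every $\omega$. All
measurability statements below come from one standard fact: if $\kappa$ is a
locally finite kernel and $f\ge0$ is jointly measurable, then
$e\mapsto\int f(e,x)\,\kappa(e,dx)$ is measurable.

Given $r>0$, the {\em grid cubes}
$$
Q_z:=r\big(z+[0,1)^d\big),\quad z\in\Z^d,
$$
partition $\R^d$. The next lemma is the familiar mass-transport principle; compare
\cite[Lemma 11]{HP05}.

\begin{lemma}\label{lmtp}
If $\xi$ is a stationary random measure and $\tau$ is an allocation, then
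$$
\BE\,\xi(Q_0\cap\{\tau\ne\infty\})=\BE\,\xi(\tau\in Q_0).
$$
\end{lemma}

\begin{proof}
By \eqref{equiv} and the invariance of $\BP$,
$$
\BE\,\xi(Q_0\cap\{\tau\in Q_z\})=\BE\,\xi(Q_{-z}\cap\{\tau\in Q_0\}).
$$
Sum over $z\in\Z^d$.
\end{proof}

\section{Transport between Finite Measures}\label{secfinite}

Here we record what the quantile map does when the two masses may differ.

\begin{lemma}\label{lquantile}
For finite measures $\mu$ and $\nu$ on $\R^d$, with $\mu$ diffuse, there are maps
$T=T_{\mu,\nu}\colon\R^d\to\R^d\cup\{\infty\}$ such that $T_{\mu,\nu}(x)$ is
measurable in $(\mu,\nu,x)$ and
$$
\mu(T\in\cdot)\le\nu,\qquad \mu(T\ne\infty)=\min\{|\mu|,|\nu|\}.
$$
\end{lemma}

\begin{proof}
There is a Borel bijection $\R^d\to\R$ with Borel inverse
\cite[Theorem 15.6]{Kechris}. It maps diffuse measures to diffuse measures, so
we may assume $d=1$. Put $F(x):=\mu(-\infty,x]$ and $G(y):=\nu(-\infty,y]$. Define
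$$
T(x):=\min\{y\in\R: G(y)\ge F(x)\}\quad\text{if } 0<F(x)<|\nu|,
$$
and $T(x):=\infty$ otherwise. For $y\in\R$,
$$
T(x)\le y\iff 0<F(x)<|\nu|\ \text{ and }\ F(x)\le G(y).
$$
This gives the joint measurability. Since $F$ is continuous, it maps $\mu$ to
Lebesgue measure on $(0,|\mu|)$. Hence
$$
\mu(T\le y)=\min\{|\mu|,G(y)\},\quad y\in\R.
$$
The difference $G(y)-\mu(T\le y)=(G(y)-|\mu|)^+$ is non-decreasing in $y$, which
proves the first claim. Letting $y\to\infty$ proves the second.
\end{proof}

\section{Destination an Arbitrary Random Measure}\label{secgreedy}

Let $\xi$ be diffuse and let $\eta$ be arbitrary. Call a simple point process
{\em $r$-separated} if any two of its points are at least $r$ apart in the maximum
norm. For now, assume that $\chi$ is auxiliary and $r$-separated for a constant
$r>0$. Then, for each grid cube $Q$ of side $r$,
\begin{align}\label{disjoint}
\text{the cubes $s+Q$, $s\in\chi$, are pairwise disjoint.}
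\end{align}
Fix an enumeration $(A_n,B_n)$, $n\ge1$, of all ordered pairs of grid cubes.

In round $n$, every point $s$ of $\chi$ moves as much as possible of the unused
source in $s+A_n$ to the unfilled destination in $s+B_n$. By
\eqref{disjoint}, different points do not get in each other's way. The measures
$\xi_n$ and $\eta_n$ below are what is left after $n$ rounds.

\begin{algorithm}\label{algo}
Start with $\xi_0:=\xi$ and $\eta_0:=\eta$. For $n=1,2,\dots$ do the following.
\begin{enumerate}
\item For $s\in\chi$, let $T_{n,s}$ be the map of Lemma~\ref{lquantile} for the finite
measures $(\theta_s\xi_{n-1})|_{A_n}$ and $(\theta_s\eta_{n-1})|_{B_n}$. Put
$$
\tau_n(x):=s+T_{n,s}(x-s),\quad x\in s+A_n,\ s\in\chi,
$$
and put $\tau_n(x):=\infty$ for all other $x$.
\item Put
$$
\xi_n:=\xi_{n-1}|_{\{\tau_n=\infty\}},\qquad
\eta_n:=\eta_{n-1}-\xi_{n-1}(\tau_n\in\cdot).
$$
\end{enumerate}
Finally, let $\tau(x):=\tau_n(x)$ for the first $n$ with $\tau_n(x)\ne\infty$, and
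let $\tau(x):=\infty$ if there is no such $n$.
\end{algorithm}

\begin{lemma}\label{lround}
For each $n\ge1$, the map $\tau_n$ is an allocation, $\xi_n$ and $\eta_n$ are
stationary random measures, and
\begin{align}\label{empty}
\min\{\xi_n(s+A_n),\,\eta_n(s+B_n)\}=0,\quad s\in\chi.
\end{align}
\end{lemma}

\begin{proof}
We use induction on $n$. The measure $\xi_{n-1}\le\xi$ is diffuse, so
Lemma~\ref{lquantile} applies, and $\tau_n$ is well defined by \eqref{disjoint}.
It is measurable because, for Borel $C\subset\R^d$,
$$
\I\{\tau_n(x)\in C\}=\int\I\{x-s\in A_n,\ s+T_{n,s}(x-s)\in C\}\,\chi(ds).
$$
Replacing $\omega$ by $\theta_y\omega$ moves each point $s$ to $s-y$ and leaves the
map attached to it unchanged, since $\theta_{s-y}\theta_y=\theta_s$. So $\tau_n$ is an
allocation.

By Lemma~\ref{lquantile}, the image of $\xi_{n-1}|_{s+A_n}$ under $\tau_n$ is at
most $\eta_{n-1}|_{s+B_n}$ and has total mass
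$$
m_s:=\min\{\xi_{n-1}(s+A_n),\,\eta_{n-1}(s+B_n)\}.
$$
Summing over $s$ and using \eqref{disjoint} gives
$\xi_{n-1}(\tau_n\in\cdot)\le\eta_{n-1}$. Thus $\eta_n$, like $\xi_n$, is a random
measure, and both are stationary by \eqref{equiv}. Round $n$ lowers both the
source mass in $s+A_n$ and the destination mass in $s+B_n$ by $m_s$, which gives
\eqref{empty}.
\end{proof}

\begin{proposition}\label{pbalance}
If $\lambda_\xi=\lambda_\eta<\infty$, then the map $\tau$ of Algorithm~\ref{algo} is
an allocation balancing $\xi$ and $\eta$.
\end{proposition}

\begin{proof}
Since every $\tau_n$ is an allocation, so is $\tau$. The measure $\xi_{n-1}$ is the
restriction of $\xi$ to $\{\tau_1=\dots=\tau_{n-1}=\infty\}$. Hence, for bounded
Borel $C$,
$$
\xi(\tau\in C)=\sum_{n\ge1}\xi_{n-1}(\tau_n\in C)=\eta(C)-\lim_{n\to\infty}\eta_n(C).
$$
It follows that
$$
\xi_\infty:=\xi|_{\{\tau=\infty\}}\qquad\text{and}\qquad
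\eta_\infty:=\eta-\xi(\tau\in\cdot)
$$
are stationary random measures with $\xi_\infty\le\xi_n$ and $\eta_\infty\le\eta_n$
for all $n$. By \eqref{balance}, we have to show that both vanish almost surely.

For every $\omega$, at least one of them vanishes. Indeed, fix a point $s\in\chi$.
If both were non-zero, there would be grid cubes $A$ and $B$ with
$\xi_\infty(s+A)>0$ and $\eta_\infty(s+B)>0$. But $(A,B)=(A_n,B_n)$ for some $n$,
and this contradicts \eqref{empty}.

So the invariant events $\{\xi_\infty=0\}$ and $\{\eta_\infty=0\}$ cover $\Omega$.
By ergodicity, one of them has probability one. On the other hand, subtracting
the identity of Lemma~\ref{lmtp} from $\BE\xi(Q_0)=\BE\eta(Q_0)<\infty$ gives
\begin{align}\label{equal}
\BE\,\xi_\infty(Q_0)=\BE\,\eta_\infty(Q_0).
\end{align}
Therefore both measures have intensity zero, and both vanish almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
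In case (a), put $\chi:=\{x:\eta\{x\}>1/k\}$, as in \cite{LaTho21}. This set is
locally finite because $\eta$ is, and for large $k$ it is non-empty with positive
probability. In case (b), take the given $\chi$.

Let $\chi_r$ consist of those points of $\chi$ that have no other point of $\chi$
at distance less than $r$ in the maximum norm. This is a stationary
$r$-separated point process, and $\chi_r\uparrow\chi$ as $r\downarrow0$ by local
finiteness. So for some $r>0$ the invariant event $\{\chi_r\ne\emptyset\}$ has
positive probability, and hence probability one. Apply
Proposition~\ref{pbalance} with $\chi_r$ in place of $\chi$.
\end{proof}

\section{Remarks}\label{secrem}

\begin{remark}
As noted in \cite[Remark 9.1]{LaTho21}, ergodicity can be replaced by the
equality of the conditional intensities given the invariant $\sigma$-field. Assume
this, and that almost surely $\eta$ has an atom or $\chi\ne\emptyset$. Split
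$\Omega$ into countably many invariant events, on each of which one choice of
point process and of $r$ works. For an invariant event $H$, Lemma~\ref{lmtp}
applied to $\I_H\xi$ gives \eqref{equal} with $\I_H$ inside both expectations. The
choices $H=\{\xi_\infty=0\}$ and $H=\{\eta_\infty=0\}$ show that both measures
vanish.
\end{remark}

\begin{remark}
Algorithm~\ref{algo} makes no use of the intensities. In the ergodic case with
$\lambda_\eta\le\lambda_\xi<\infty$, equation \eqref{equal} becomes
$\BE\xi_\infty(Q_0)\ge\BE\eta_\infty(Q_0)$, and we still get $\eta_\infty=0$. Then
$\tau$ balances $\xi|_{\{\tau\ne\infty\}}$ and $\eta$. For discrete $\eta$ this
recovers \cite[Proposition 5.1]{LaTho21}.
\end{remark}

\begin{remark}
The allocation depends on the Borel isomorphism and on the order of the rounds.
We do not claim that it is stable, as the allocation of \cite{LaTho21} is when the
atoms of $\eta$ are isolated, and we give no bound on the transport distance.
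\end{remark}

\begin{remark}
We close with the relation to earlier work. The greedy scheme, and the final
argument by ergodicity and mass transport, are those of \cite[Theorem 17]{HP05}.
Similar exhaustion arguments appear in Thorisson's construction of
shift-couplings \cite{Thor96} and, classically, in Hopf's equidecomposition of sets
of equal measure in ergodic theory. The quantile map centred at the points of $\chi$
comes from \cite{LaTho21}. What this note adds is the use of that map between
unequal masses as the greedy step, on grids anchored at a separated point process.

In \cite[Remark 9.4]{LaTho21} three of the four cases of the original proof are
merged, but the stable allocation to isolated atoms is still required. That
allocation can also be found in Haji-Mirsadeghi and Khezeli
\cite[Proposition 4.37]{HaKh16}. Balancing transport {\em kernels}, which may
split mass, were obtained in \cite[Theorem 5.1]{LaTho09} from the shift-coupling
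theorem and in \cite{HaKh16} by a Gale--Shapley algorithm. Our proof does not
presuppose such a kernel.

Two later papers ask when the allocation can be a function of $(\xi,\eta)$ alone.
Huesmann and M\"uller \cite{HuMu23} use optimal transport to show that it can if
$\xi$ gives no mass to $(d-1)$-rectifiable sets. Khezeli and Mellick \cite{KhMe23}
show that a non-empty point process can be chosen as an equivariant function of
$(\xi,\eta)$ exactly when the pair has no invariant direction. To obtain
allocations they then quote Theorem~\ref{main}, so the proof above can be used
at that step.
\end{remark}

\begin{thebibliography}{99}

\bibitem{HaKh16}
Haji-Mirsadeghi, M.-O.\ and Khezeli, A.\ (2016).
Stable transports between stationary random measures.
{\em Electron.\ J.\ Probab.} {\bf 21}, paper no.\ 51.

\bibitem{HoHolPe06}
Hoffman, C., Holroyd, A.E.\ and Peres, Y.\ (2006).
A stable marriage of Poisson and Lebesgue.
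{\em Ann.\ Probab.} {\bf 34}, 1241--1272.

\bibitem{HP05}
Holroyd, A.E.\ and Peres, Y.\ (2005).
Extra heads and invariant allocations.
{\em Ann.\ Probab.} {\bf 33}, 31--52.

\bibitem{HuMu23}
Huesmann, M.\ and M\"uller, B.\ (2023).
Transportation of random measures not charging small sets.
arXiv:2303.00504.

\bibitem{Kechris}
Kechris, A.S.\ (1995).
{\em Classical Descriptive Set Theory.} Springer, New York.

\bibitem{KhMe23}
Khezeli, A.\ and Mellick, S.\ (2023).
On the existence of balancing allocations and factor point processes.
arXiv:2303.05137.

\bibitem{LaTho09}
Last, G.\ and Thorisson, H.\ (2009).
Invariant transports of stationary random measures and mass-stationarity.
{\em Ann.\ Probab.} {\bf 37}, 790--813.

\bibitem{LaTho21}
Last, G.\ and Thorisson, H.\ (2021).
Transportation of diffuse random measures on $\R^d$.
arXiv:2112.13053.

\bibitem{L02}
Liggett, T.M.\ (2002).
Tagged particle distributions or how to choose a head at random.
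In {\em In and Out of Equilibrium}, Progr.\ Probab.\ {\bf 51}, 133--162.
Birkh\"auser, Boston.

\bibitem{Thor96}
Thorisson, H.\ (1996).
Transforming random elements and shifting random fields.
{\em Ann.\ Probab.} {\bf 24}, 2057--2064.

\end{thebibliography}

\end{document}
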